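\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Def}[Thm]{Definition}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\ent}{h_{top}}
\newcommand{\Of}{\mathcal O_f}
\newcommand{\Pf}{\mathcal P_f}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Points without physical-like behaviour]
{Entropy and Dimension of Points without Physical-like Behaviour, beyond Specification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a $C^1$ diffeomorphism of a closed manifold with a dominated splitting $E\oplus F$. Catsigeras, Tian and Vargas proved, under five further hypotheses, that the set $I_f\cap\Gamma_f$ of irregular points without physical-like behaviour has full topological entropy. We remove three of these hypotheses and weaken the other two. When $F$ is uniformly expanded we prove, with no further hypothesis, that $I_f\cap\Gamma_f$ has full Hausdorff dimension in every open set and in every unstable disk, and that its entropy is at least the slowest rate of volume growth of unstable disks. A smooth example shows that this bound is optimal.
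\end{abstract}

\maketitle

\section{Introduction}

A $C^1$ diffeomorphism $f$ of a closed Riemannian manifold $M$ need not have a physical measure. It always has \emph{physical-like} measures \cite{CE}: they form the smallest compact set $\Of$ that contains all limits of the time averages of Lebesgue almost every orbit. This paper concerns the orbits that are furthest from this typical behaviour. Let $\Gamma_f$ be the set of points whose time averages accumulate on no physical-like measure, and let $I_f$ be the set of points whose time averages diverge. The set $I_f\cap\Gamma_f$ is null for Lebesgue measure and for every invariant measure. We ask how large it is in entropy and in dimension.

Catsigeras, Tian and Vargas \cite[Theorem A]{CTV} proved that $I_f\cap\Gamma_f$ has full topological entropy if $f$ has a dominated splitting $TM=E\oplus F$ and
\begin{enumerate}
\item[(i)] the Lyapunov exponents along $E$ are non-positive;
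\item[(ii)] the Lyapunov exponents along $F$ are non-negative;
\item[(iii)] $f$ is asymptotically entropy-expansive;
\item[(iv)] $f$ has the $g$-almost product property;
\item[(v)] some invariant measure violates Pesin's entropy formula.
\end{enumerate}
More is known about the larger set $I_f$. Barreira and Schmeling \cite{BS} obtained full entropy and full dimension for conformal hyperbolic systems. Barrientos, Nakano, Raibekas and Rold\'an \cite{BNRR} treated several non-hyperbolic classes by means of horseshoes and Anosov factors, using $u$-conformal horseshoes for the dimension; see also \cite{GPS}. For general $C^1$ partially hyperbolic diffeomorphisms, semi-horseshoes were constructed in \cite{HLXY}.

We begin with two special cases of our results.

\medskip
\noindent{\bf Theorem 1.} \emph{Let $f$ be a $C^1$ Anosov diffeomorphism, transitive or not, or a $C^1$ surface diffeomorphism with a dominated splitting. Then $I_f\cap\Gamma_f$ has full topological entropy.}

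\medskip
\noindent{\bf Theorem 2.} \emph{For every $C^1$ partially hyperbolic diffeomorphism with a non-trivial strong unstable bundle, $I_f\cap\Gamma_f$ has full Hausdorff dimension and positive topological entropy.}

\medskip
To our knowledge, the statement on dimension is new in this generality even for $I_f$.

The first main theorem discards (i), (iii) and (v). It asks for (ii) only on some physical-like measures, and it replaces (iv) by the weaker approximate product property (Definition \ref{defAPP}).

\begin{main}\label{A}
Let $f$ be a $C^1$ diffeomorphism with a dominated splitting $TM=E\oplus F$ and the approximate product property. Assume that every ergodic physical-like measure of positive entropy has non-negative Lyapunov exponents along $F$. Then both $I_f\cap\Gamma_f$ and $\Gamma_f\setminus I_f$ have full topological entropy.
\end{main}

The assumption on the exponents is automatic if $F$ is uniformly expanded or, by Ruelle's inequality, if $\dim F=1$. We do not know whether it can always be omitted. Theorem \ref{A} also contains the more general version \cite[Theorem 4.1]{CTV}. It will follow from a statement about invariant subsets, Theorem \ref{general}.

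The second main theorem assumes no form of specification or transitivity, no conformality, and nothing about $E$. When $F$ is uniformly expanded, let $W^u(x,r)$ be the ball of radius $r$ about $x$ in the leaf tangent to $F$, and put
\[
v(f)=\liminf_{n\to\infty}\frac1n\log\,\inf_{x\in M}\vol\big(f^nW^u(x,1)\big).
\]
Since $\vol(f^nW)=\int_W|\det Df^n|_F|\,d\vol$ for an unstable disk $W$, we have
\begin{equation}\label{vmin}
v(f)\ \ge\ \min_{\mu\text{ invariant}}\int\log|\det Df|_F|\,d\mu\ >\ 0 .
\end{equation}

\begin{main}\label{B}
Let $f$ be a $C^1$ diffeomorphism with a dominated splitting $TM=E\oplus F$ such that $F$ is uniformly expanded. Let $D$ be a $C^1$ disk of dimension $\dim F$ transverse to $E$. Then:

{\bf a)} $\dim_H(I_f\cap\Gamma_f\cap D)=\dim F$.

{\bf b)} $\dim_H(I_f\cap\Gamma_f\cap O)=\dim M$ for every nonempty open set $O$.

{\bf c)} If $D$ lies in an unstable leaf, then $\ent(f,I_f\cap\Gamma_f\cap D)\ge v(f)$.
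\end{main}

Theorem 2 is an immediate consequence. Part c) also gives full entropy for many maps that are not transitive.

\medskip
\noindent{\bf Corollary 1.} \emph{In Theorem \ref{B}, assume that the exponents along $E$ are non-positive and that $\log|\det Df|_F|$ has the same integral for all invariant measures. Then $I_f\cap\Gamma_f$ has full topological entropy inside every unstable disk. This applies to every toral automorphism of positive entropy, ergodic or not.}

\medskip
{\bf Proof.} By Ruelle's inequality \cite{Ru} and the variational principle, $\ent(f)$ is at most the common value of the integrals. By \eqref{vmin}, this value is at most $v(f)$. \qed

\medskip
The last theorem shows that the product property cannot simply be deleted from Theorem \ref{A}, and that $v(f)$ is the right bound in Theorem \ref{B}.

\begin{main}\label{C}
There is a $C^\infty$ diffeomorphism of a closed $4$-manifold with a dominated splitting $E\oplus F$, with $F$ uniformly expanded, that satisfies {\rm(i), (ii), (iii), (v)} and
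\[
\ent(f,I_f\cap\Gamma_f)=\ent(f,I_f)=v(f)<\ent(f).
\]
\end{main}

The proof in \cite{CTV} rests on the fact that, under (i) and (ii), physical-like measures satisfy Pesin's formula \cite{CCE}. This is not available here. We show instead that physical-like measures give little mass to towers over certain \emph{thin} open sets (Lemma \ref{key}). We then force orbits to visit a thin set, at a small cost in entropy or dimension. For Theorem \ref{A} the thin set follows one orbit segment. For Theorem \ref{B} it is a neighbourhood of finitely many disks transverse to $F$, and every unstable disk of a fixed size already meets it.

Several ingredients are borrowed. Lemma \ref{key} combines the volume argument of \cite{CCE} with the counting in Ruelle's inequality; for uniformly expanded $F$, related entropy formulas are in \cite{CYZ,HYY}. Mixing a measure of large entropy with a small multiple of another one is the device of \cite{CTV}. Lemma \ref{glue} follows the method of Pfister and Sullivan \cite{PS1,PS2}. The discarding of branches in Lemma \ref{cantor} is familiar from the construction of non-dense orbits, as in \cite{Wu}. Theorem \ref{C} combines the drift used by Lin and Tian \cite{LT} to disprove Katok's intermediate entropy conjecture with a variable-time map of an Anosov flow, as in the example of \cite{Za}.

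\medskip
\noindent{\bf Organization of the paper.} Section \ref{s2} fixes the notation and states the results we quote. Section \ref{s3} proves four lemmas, from which Section \ref{s4} deduces the theorems.

\section{Definitions}\label{s2}

We write $\varphi_n=\sum_{j=0}^{n-1}\varphi\circ f^j$ for Birkhoff sums and $\|\varphi\|$ for the supremum norm. We put $H(\delta)=-\delta\log\delta-(1-\delta)\log(1-\delta)$. For $\delta\le1/2$, a set with $n$ elements has at most $e^{nH(\delta)}$ subsets with at most $\delta n$ elements.

\subsection{Physical-like measures and irregular points}

We metrize the weak$^*$ topology by the supremum of $|\int\varphi\,d\mu-\int\varphi\,d\nu|$ over $1$-Lipschitz functions with $\|\varphi\|\le1$. Balls are then convex. Let $\Pf(\Lambda)$ be the set of invariant probabilities on a compact invariant set $\Lambda$. Let $\Upsilon_n(x)=\frac1n\sum_{j<n}\delta_{f^jx}$, and let $p\omega(x)$ be the set of limit points of this sequence.

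\begin{Def}[\cite{CE,CTV}]
A measure $\mu$ is \emph{physical-like} if $\{x:p\omega(x)\cap\mathcal N\ne\emptyset\}$ has positive Lebesgue measure for every neighbourhood $\mathcal N$ of $\mu$. These measures form a nonempty compact set $\Of\subset\Pf(M)$. We put
\[
\Gamma_f=\{x:p\omega(x)\cap\Of=\emptyset\},\qquad I_f=\{x:p\omega(x)\text{ is not a singleton}\}.
\]
For continuous $\varphi$, the set of $x$ such that $\varphi_n(x)/n$ diverges is denoted $I_f^\varphi$. It is contained in $I_f$.
\end{Def}

\subsection{Topological entropy of subsets}

We denote by $\ent(f,Z)$ Bowen's entropy of $Z\subset M$, with $\ent(f,\emptyset)=0$. Let $B_n(x,\eps)=\{y:d(f^jx,f^jy)<\eps,\ 0\le j<n\}$. We use the following facts from \cite{Bo}, and a direct consequence (E3) of the definition of entropy by these balls \cite{Pe}.
\begin{enumerate}
\item[(E1)] $\ent(f,fZ)=\ent(f,Z)$. If $\mu$ is ergodic and $\mu(Z)=1$, then $\ent(f,Z)\ge h_\mu(f)$.
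\item[(E2)] If for each $x\in Z$ some $\mu\in p\omega(x)$ has $h_\mu(f)\le s$, then $\ent(f,Z)\le s$.
\item[(E3)] If an outer measure $m$ satisfies $m(Z)>0$ and $m(B_n(x,\eps))\le \mathrm{const}\cdot e^{-sn}$ for some $\eps>0$ and all $x,n$, then $\ent(f,Z)\ge s$.
\end{enumerate}

\subsection{The approximate product property}

\begin{Def}[\cite{PS1}]\label{defAPP}
A compact invariant set $\Lambda$ has the \emph{approximate product property} if the following holds for all $\eps,\delta>0$ and all sufficiently large $n$. For every sequence $(x_i)_{i\ge1}$ in $\Lambda$ there are $y\in\Lambda$ and integers $0=m_1<m_2<\cdots$ such that, for all $i$,
\[
n\le m_{i+1}-m_i\le(1+\delta)n,\qquad \#\{0\le j<n:d(f^{m_i+j}y,f^jx_i)>\eps\}\le\delta n .
\]
We then say that $y$ \emph{$(n,\eps,\delta)$-traces} the sequence. If $\Lambda=M$, we say that $f$ has the property.
\end{Def}

The $g$-almost product property of \cite{PS2} gives such tracing with no gaps for finite sequences, and hence for infinite ones by compactness. Hyperbolic basic sets also have the property, by shadowing and transitivity.

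Two points $x,y$ are \emph{$(\delta,n,\eps)$-separated} if $d(f^jx,f^jy)>\eps$ for at least $\delta n$ values $0\le j<n$.

\begin{Thm}[{\cite[Theorem 2.1 and Proposition 2.1]{PS1}}]\label{PS}
Let $\mu\in\Pf(\Lambda)$ and $h<h_\mu(f)$.

{\bf a)} If $\Lambda$ has the approximate product property, every neighbourhood of $\mu$ contains an ergodic measure on $\Lambda$ of entropy greater than $h$.

{\bf b)} If $\mu$ is ergodic, there are $\delta^*,\eps^*>0$ with the following property. For every neighbourhood $\mathcal N$ of $\mu$ and all large $n$, the set $\{x\in\Lambda:\Upsilon_n(x)\in\mathcal N\}$ contains at least $e^{nh}$ pairwise $(\delta^*,n,\eps^*)$-separated points.
\end{Thm}

\subsection{Dominated splitting}

A continuous invariant splitting $TM=E\oplus F$ into non-trivial bundles is \emph{dominated} if, for some Riemannian metric and some $\sigma>1$,
\[
\|Df|_{E(x)}\|\,\|(Df|_{F(x)})^{-1}\|\le\sigma^{-1}\qquad\text{for all }x .
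\]
This is equivalent to the usual definition by iterates \cite{Go}. We fix such a metric, a number $b\ge\max(2,\sup\|Df\|)$, and the notation
\[
k=\dim F,\qquad \psi=\log|\det Df|_F|,\qquad \theta^{(n)}(x)=k\log^+\|(Df^n|_{F(x)})^{-1}\| .
\]
Let $p_E,p_F$ be the projections of the splitting, and let $\pi_x=p_F\circ\exp_x^{-1}$. The cones $\mathcal C_\alpha(x)=\{u\in T_xM:|p_Eu|\le\alpha|p_Fu|\}$ satisfy $Df\,\mathcal C_\alpha\subset\mathcal C_{\alpha/\sigma}$.

An \emph{$F$-disk} is a compact embedded $C^1$ disk $D$ of dimension $k$ tangent to $\mathcal C_{1/\sigma}$. Its image under $f$ is again an $F$-disk. Its intrinsic distance is denoted $d_D$. Given $\eps_0>0$, a set $S$ is \emph{flat} if $\diam S\le\eps_0$ and $\exp_y^{-1}z\in\mathcal C_1(y)$ for all $y,z\in S$.

\begin{Lem}\label{geo}
There are $\eps_0\in(0,1)$ and $C>1$ with the following properties.

{\bf a)} If $S$ is flat and $\diam f(S)\le\eps_0$, then $f(S)$ is flat.

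{\bf b)} The map $\pi_x$ is $C$-Lipschitz on $B(x,3\eps_0)$. If $S$ is flat and $d(x,S)\le\eps_0$, then $d(y,z)\le C|\pi_xy-\pi_xz|$ for $y,z\in S$. In particular, flat sets have uniformly bounded $k$-dimensional Hausdorff measure.

{\bf c)} For every $k$-plane $P\subset\mathcal C_1(x)$ and $n\ge0$, we have $C^{-1}\le e^{-\psi_n(x)}|\det Df^n|_P|\le C$.

{\bf d)} Let $D$ be an $F$-disk, let $d_D(y,\partial D)\ge1$ and $0<s\le\eps_0/2$, and let $B$ be the closed $d_D$-ball of radius $s$ about $y$. Then $B$ is flat, $d_D\le Cd$ on $B$, and $C^{-1}s^k\le\vol B\le Cs^k$. Moreover $0\in\pi_x(B)$ whenever $d(x,y)\le s/C$.
\end{Lem}

{\bf Proof.} Part a) follows from the strict invariance of the cones, since $\exp_{fy}^{-1}fz=Df(\exp_y^{-1}z)+o(d(y,z))$ uniformly. For small $\eps_0$, the vectors $\exp_x^{-1}y-\exp_x^{-1}z$ in b) lie in $\mathcal C_2(x)$, where $|p_Fu|\ge|u|/3$. Part c) holds because $p_F$ commutes with $Df$ and is uniformly bi-Lipschitz on $k$-planes contained in $\mathcal C_1$. For d), work in the chart $\exp_x$ with $x$ close to $y$. The disk contains a graph through $y$, of slope at most $(1+\sigma^{-1})/2<1$, over a ball of $F(x)$ of uniform radius centred at $\pi_xy$. For small $\eps_0$ this graph contains $B$, and all the assertions follow. \qed

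\subsection{Thin sets}

\begin{Def}
An open set $U\subset M$ is \emph{$(L,\eps,c)$-thin} if, for every flat Borel set $S$ with $\diam S\le\eps$, the set $S\cap U$ has a finite Borel partition $\{S_i\}$ such that
\[
\diam f^j(S_i)\le\eps\quad(0\le j\le L),\qquad \sum_i\sup_{S_i}e^{-\psi_L}\le e^{-cL}.
\]
For any set $Z$ we write $Z^{[L]}=\bigcup_{0\le j<L}f^j(Z)$.
\end{Def}

\section{The key lemmas}\label{s3}

In this section $f$ is a $C^1$ diffeomorphism with a dominated splitting $E\oplus F$.

\begin{Lem}\label{key}
Let $R\ge1$ be an integer, let $g=\theta^{(R)}/R$, and let $\beta>0$. There are $\eps>0$ and $L_0$ such that, for all $L\ge L_0$, all $c>0$ and every $(L,\eps,c)$-thin set $U$,
\[
c\,\mu\big(U^{[L]}\big)\le2\int g\,d\mu+\beta\qquad\text{for all }\mu\in\Of .
\]
\end{Lem}

{\bf Proof.} Put $\Psi=\psi+g$ and $\eta=\beta/9$.

\smallskip
{\bf Step 1. Subdividing a flat set.} The functions $\theta^{(n)}$ are continuous, non-negative and subadditive. Cut $[0,n)$ into blocks of length $R$ and two shorter end pieces, and average over the $R$ possible offsets. This gives $\theta^{(n)}\le g_n+C_R$, with $C_R$ independent of $n$. Hence the singular values $s_1,\dots,s_k$ of $Df^n|_{F(x)}$ satisfy
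\begin{equation}\label{sing}
\prod_i\max(1,s_i)\le e^{\psi_n(x)+\theta^{(n)}(x)}\le e^{C_R}e^{\Psi_n(x)} .
\end{equation}

We claim that there is $C_1\ge1$ such that for each $N$ there is $\eps\in(0,\eps_0]$ with the following property.
\begin{enumerate}
\item[($*$)] If $1\le n\le N$, every flat Borel set $S$ with $\diam S\le\eps$ has a finite Borel partition $\{S_i\}$ such that each $f^nS_i$ is flat of diameter at most $\eps$, and $\sum_i\sup_{S_i}e^{-\Psi_n}\le C_1$.
\end{enumerate}
Choose $\eps$ so small that $b^N\eps\le\eps_0$ and that, for $n\le N$ and $d(x,y)\le\eps$,
\[
|\Psi_n(x)-\Psi_n(y)|\le1,\qquad |\pi_{f^nx}(f^ny)-Df^n_x(\pi_xy)|\le\eps .
\]
Then $f^nS$ is flat by Lemma \ref{geo}a). Fix $x\in S$. The set $\pi_{f^nx}(f^nS)$ lies within $\eps$ of an ellipsoid with semiaxes $C\eps s_i$. It can therefore be cut into at most $C'\prod_i\max(1,s_i)$ pieces of diameter at most $\eps/C$, where $C'$ depends only on $C$ and $k$. By Lemma \ref{geo}b), the corresponding pieces of $f^nS$ have diameter at most $\eps$. By \eqref{sing}, ($*$) holds with $C_1=C'e^{C_R+1}$.

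Fix $N$ with $\log C_1\le\eta N$, the corresponding $\eps$, and $L_0\ge\max(N,2)$ with $H(1/L_0)\le\eta$. Let $L,c,U$ be as in the statement.

\smallskip
{\bf Step 2. The cost of prescribed visits.} Let $J\subset[0,n-L]$ be a set of integers at mutual distance at least $L$, and let $Z(J)=\{x:f^jx\in U\text{ for all }j\in J\}$. We claim that
\begin{equation}\label{cost}
\int_{Z(J)}e^{-g_n}\,d\Leb\le\mathrm{const}\cdot e^{2\eta n-cL|J|},
\end{equation}
with a constant independent of $n$ and $J$. The manifold is covered by finitely many boxes that are smoothly foliated by flat $F$-disks of diameter at most $\eps$. By Fubini's theorem, it suffices to prove \eqref{cost} for the volume of such a disk $D$.

Cut $[0,n)$ into the \emph{special} blocks $[j,j+L)$, $j\in J$, and at most $n/N+|J|+1\le2n/N+1$ \emph{ordinary} blocks of length at most $N$. For each endpoint $m$ of a block we construct a finite Borel partition $\mathcal A_m$ of $D\cap Z(J)$ such that $f^mA$ is flat of diameter at most $\eps$ for all $A\in\mathcal A_m$. Put
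\[
W_m=\sum_{A\in\mathcal A_m}\sup_Ae^{-\Psi_m}.
\]
The partition $\mathcal A_0$ is trivial, so $W_0\le1$. Across an ordinary block we subdivide each $f^mA$ by ($*$), which multiplies $W_m$ by at most $C_1$. At the start of a special block we have $f^mA\subset U$, and we subdivide by thinness. The new images are flat by Lemma \ref{geo}a). Since $g\ge0$, this multiplies $W_m$ by at most $e^{-cL}$. Therefore $W_n\le C_1e^{2\eta n-cL|J|}$.

For $A\in\mathcal A_n$, Lemma \ref{geo}b),c) gives $\int_Ae^{\psi_n}d\vol\le C\vol(f^nA)\le\mathrm{const}$. Thus $\int_Ae^{-g_n}d\vol\le\mathrm{const}\cdot\sup_Ae^{-\Psi_n}$. Summing over $A$ proves \eqref{cost}.

\smallskip
{\bf Step 3. Conclusion.} Let $\mu\in\Of$ and $V=U^{[L]}$. Since $V$ is open,
\[
\mathcal N=\Big\{\xi:\ \xi(V)>\mu(V)-\eta/c,\ \ \int g\,d\xi<\int g\,d\mu+\eta\Big\}
\]
is an open neighbourhood of $\mu$. Put $Y_n=\{x:\Upsilon_n(x)\in\mathcal N\}$. A set of positive Lebesgue measure consists of points that lie in infinitely many $Y_n$. By the Borel--Cantelli lemma, $\sum_n\Leb(Y_n)=\infty$.

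Let $x\in Y_n$. Let $j_1\ge0$ be the first time at which its orbit is in $U$, and let $j_{i+1}$ be the first such time with $j_{i+1}\ge j_i+L$. Put $J=\{j_i:j_i\le n-L\}$, so that $x\in Z(J)$. Every $j\ge L$ with $f^jx\in V$ lies in some $[j_i,j_i+2L)$. Consequently
\[
n\big(\mu(V)-\eta/c\big)\le L+2L(|J|+1).
\]
Since $|J|\le n/L$, there are at most $e^{\eta n}$ possible sets $J$. Also $g_n\le n(\int g\,d\mu+\eta)$ on $Y_n$. Summing \eqref{cost} over the possible $J$, we obtain
\[
\Leb(Y_n)\le\mathrm{const}\cdot\exp\Big(n\Big(\int g\,d\mu+\frac92\eta-\frac c2\mu(V)\Big)\Big).
\]
The series diverges, so $c\mu(V)\le2\int g\,d\mu+9\eta$. \qed

\medskip
The next two lemmas lead to Theorem \ref{A}.

\begin{Lem}\label{perturb}
Let $\Lambda$ have the approximate product property. Let $\mu\in\Pf(\Lambda)$ be ergodic, with positive entropy and non-negative exponents along $F$. Then for every $t\in(0,1)$ there is $\nu\in\Pf(\Lambda)$ such that $(1-t)\mu+t\nu\notin\Of$.
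\end{Lem}

{\bf Proof.} By Ruelle's inequality the largest exponent of $\mu$ is positive, and by domination it belongs to $F$. Hence $c_0=\int\psi\,d\mu>0$. Put $\beta=tc_0/30$. Since no exponent along $F$ is negative, $\frac1R\int\theta^{(R)}d\mu\to0$. Fix $R$ such that $g=\theta^{(R)}/R$ satisfies $\int g\,d\mu<\beta$, and take $\eps,L_0$ from Lemma \ref{key}.

Choose $\eps'\in(0,\eps/2)$ such that $\psi$ and $g$ vary by at most $c_0/8$ and $\beta$, respectively, between points at distance at most $\eps'$. Let $\mathcal Q$ be a finite Borel partition of $M$ into sets of diameter at most $\eps$. Choose $\delta\in(0,1/2)$ with
\[
H(\delta)+\delta\log|\mathcal Q|+2\delta\|\psi\|\le c_0/8,\qquad 2\delta\|g\|\le\beta .
\]
Let $p\in\Lambda$ be generic for $\mu$. Take $L\ge L_0$ so large that $(L,\eps'/2,\delta)$-tracing is possible in $\Lambda$ and
\[
\psi_L(p)\ge7c_0L/8,\qquad g_L(p)\le\beta L,\qquad |\mathcal Q|\le e^{c_0L/8}.
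\]

For $z\in M$ let $J(z)=\{0\le j<L:d(f^jz,f^jp)\ge\eps'\}$. The set $U=\{z:|J(z)|\le\delta L\}$ is open. Partition it according to $J(z)$ and the atoms of $\mathcal Q$ that contain $f^jz$ for $j\in J(z)\cup\{L\}$. There are at most $e^{LH(\delta)}|\mathcal Q|^{\delta L+1}$ pieces, and their images up to time $L$ have diameter at most $\eps$. On $U$ we have $\psi_L\ge(3c_0/4-2\delta\|\psi\|)L$. These estimates show that $U$ is $(L,\eps,c_0/2)$-thin.

Let $y\in\Lambda$ be a point that $(L,\eps'/2,\delta)$-traces the constant sequence $p,p,\dots$, and let $\nu\in p\omega(y)$. Each $f^{m_i}y$ belongs to the compact set
\[
K=\big\{z:\#\{0\le j<L:d(f^jz,f^jp)>\eps'/2\}\le\delta L\big\}\subset U .
\]
Therefore $\nu(U^{[L]})\ge\nu(K^{[L]})\ge1/(1+\delta)\ge1/2$. The sum of $g$ along the orbit of $y$ over $[m_i,m_{i+1})$ is at most $g_L(p)+\beta L+2\delta L\|g\|\le3\beta L$, so $\int g\,d\nu\le3\beta$.

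The measure $\mu'=(1-t)\mu+t\nu$ thus has $\mu'(U^{[L]})\ge t/2$ and $\int g\,d\mu'\le3\beta$. If it were physical-like, Lemma \ref{key} would give $tc_0/4\le7\beta$, which is false. \qed

\begin{Lem}\label{glue}
Let $\Lambda$ have the approximate product property, and let $\varphi$ be a continuous function whose integral is not constant on $\Pf(\Lambda)$. For every $\mu\in\Pf(\Lambda)\setminus\Of$, the sets $\Lambda\cap\Gamma_f\cap I_f^\varphi$ and $(\Lambda\cap\Gamma_f)\setminus I_f$ have entropy at least $h_\mu(f)$.
\end{Lem}

{\bf Proof.} Let $0<h<h_\mu(f)$. Let $\mathcal W$ be an open ball about $\mu$ whose closure misses $\Of$. Mix $\mu$ with small multiples of two measures on $\Lambda$ that give $\varphi$ different integrals, and apply Theorem \ref{PS}a). We obtain ergodic measures $\mu_1,\mu_2\in\mathcal W$ on $\Lambda$, of entropy greater than $h$, with $\int\varphi\,d\mu_1\ne\int\varphi\,d\mu_2$. The generic points of $\mu_1$ lie in $\Gamma_f\setminus I_f$, so (E1) proves the assertion about the second set.

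Choose $\alpha>0$ such that the closed balls $\mathcal B_a$ of radius $2\alpha$ about $\mu_a$, $a=1,2$, lie in $\mathcal W$ and give disjoint ranges to the integral of $\varphi$. Take $\delta^*,\eps^*$ from Theorem \ref{PS}b), valid for both measures. Let $\eps<\eps^*/4$ and $\delta<\min(\delta^*/2,1)$ satisfy $\eps+4\delta<\alpha$. For large $n$ there are finite $(\delta^*,n,\eps^*)$-separated sets $G_a\subset\Lambda$ with $|G_a|\ge e^{nh}$, such that $\Upsilon_n(x)$ is within $\alpha$ of $\mu_a$ for $x\in G_a$.

Let $(a_i)$ be the sequence made of consecutive groups of $1!,2!,3!,\dots$ equal terms, whose values alternate between $1$ and $2$. For each $\omega\in\Omega=\prod_iG_{a_i}$ choose a point $y(\omega)\in\Lambda$ that $(n,\eps,\delta)$-traces $\omega$, with times $m_i(\omega)$. The empirical measure of its orbit over $[m_i,m_{i+1})$ is within $\eps+4\delta$ of $\Upsilon_n(\omega_i)$, and so lies in $\mathcal B_{a_i}$. By convexity $p\omega(y(\omega))\subset\overline{\mathcal W}$. Each group is asymptotically much longer than all earlier ones together, so $p\omega(y(\omega))$ meets both $\mathcal B_1$ and $\mathcal B_2$. Hence $y(\omega)\in\Gamma_f\cap I_f^\varphi$.

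Give $\Omega$ the product of the uniform probabilities, and let $m(Z)$ be the outer measure of $\{\omega:y(\omega)\in Z\}$. Consider a ball $B=B_\ell(z,\eps^*/4)$ and put $q=\lfloor\ell/((1+\delta)n)\rfloor$. Suppose that $y(\omega),y(\omega')\in B$ have the same times $m_1,\dots,m_q$. For $i\le q$, the orbits of $\omega_i$ and $\omega_i'$ are then within $2\eps+\eps^*/2<\eps^*$ at all but $2\delta n<\delta^*n$ of the first $n$ times. So $\omega_i=\omega_i'$. There are at most $(1+\delta n)^q$ choices of the times, whence $m(B)\le\big((1+\delta n)e^{-nh}\big)^q$. By (E3),
\[
\ent(f,\Lambda\cap\Gamma_f\cap I_f^\varphi)\ge\frac{h-n^{-1}\log(1+\delta n)}{1+\delta}.
\]
Let $n\to\infty$, then $\delta\to0$, then $h\to h_\mu(f)$. \qed

\medskip
For the last lemma, let $F$ be uniformly expanded. After enlarging $C$, there is $\lambda\in(1,b]$ such that $|Df^nu|\ge C^{-1}\lambda^n|u|$ for all $u\in\mathcal C_1$ and $n\ge0$. In particular $e^{-\psi_n}\le C^k\lambda^{-kn}$, $v(f)\ge k\log\lambda$, and $\theta^{(R)}\equiv0$ for large $R$.

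\begin{Lem}\label{cantor}
Let $D$ be an $F$-disk containing a point $y_0$ with $d_D(y_0,\partial D)\ge C+1$. Let $0<t<\min(1,\frac k4\log\lambda)$. There is a compact set $X\subset D\cap I_f\cap\Gamma_f$ with
\[
\dim_HX\ge k-\frac{(3+\|\psi\|)\,t}{\log\lambda}.
\]
If $D$ lies in an unstable leaf, then also $\ent(f,X)\ge(1-t)(v(f)-2t)$.
\end{Lem}

{\bf Proof.} For $y,z\in D$ put $d_n(y,z)=d_{f^nD}(f^ny,f^nz)$ and $Q_n(y,s)=\{z\in D:d_n(y,z)\le s\}$. Then
\begin{equation}\label{dn}
d_{n+1}\le b\,d_n,\qquad d_j\le C\lambda^{j-n}d_n\quad(j\le n).
\end{equation}
All centres used below lie in $Q_0(y_0,1)$. By \eqref{dn} their $n$-th images are at distance at least $1$ from $\partial f^nD$, so Lemma \ref{geo}d) applies to them.

\smallskip
{\bf Step 1. Constants and a thin set.} Put $\kappa=\log\lambda/(2\log b)\le1/2$ and $c=\frac k2\log\lambda$. Choose $t_1<t_2<t$, both reciprocals of integers, with
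\begin{equation}\label{t12}
3t_1<\kappa t_2 .
\end{equation}
Take $\eps,L_0$ from Lemma \ref{key}, with $g=0$ and $\beta=c\kappa t_1/2$.

Choose $r>0$ such that $10bCr\le\eps_0$ and $\psi$ varies by at most $t$ between points at distance at most $5Cr$. Let $\{p_1,\dots,p_q\}$ be $r/C$-dense in $M$, and put
\[
\Sigma_l=\exp_{p_l}\{u\in E(p_l):|u|\le2r\},\qquad \Sigma=\Sigma_1\cup\dots\cup\Sigma_q .
\]
By Lemma \ref{geo}d), each ball $f^nQ_n(y,r)$ meets $\Sigma$.

Next fix $N$ so large that $2C\lambda^{-N}\le1$ and
\begin{equation}\label{N}
\frac{e^{-tN}}{5^kC^3}-qNC^k\lambda^{-kN}\ge e^{-2tN},\qquad
\frac{e^{(v(f)-t)N}}{C(5r)^k}-qN\ge e^{(v(f)-2t)N}.
\end{equation}
We also require $\vol(f^NW^u(x,r))\ge e^{(v(f)-t)N}$ for all $x$. This holds for large $N$ because a fixed iterate of $W^u(x,r)$ contains an unstable ball of radius $1$.

Finally let $T$ be a large multiple of $N$, and put $L=\lceil\kappa T\rceil$ and $\rho=4Cr\lambda^{-T}$. Since $b^L\le b\lambda^{T/2}$, we can choose $T$ so that $L_0\le L\le T$ and
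\begin{equation}\label{T}
2C^3\rho\,b^{2N}\le r,\qquad 2C^2\rho\,b^L\le\eps,\qquad qC^k\lambda^{-kL}\le e^{-cL}.
\end{equation}
Let $U_l$ be the open $\rho$-neighbourhood of $\Sigma_l$, and let $U=\bigcup_lU_l$. Let $K\subset U$ be the closed $\rho/2$-neighbourhood of $\Sigma$. We have $|\pi_{p_l}|\le C\rho$ on $U_l$, so Lemma \ref{geo}b) gives
\begin{equation}\label{small}
\diam(S\cap U_l)\le2C^2\rho\qquad\text{for every flat set }S .
\end{equation}
By \eqref{T} and \eqref{small}, $U$ is $(L,\eps,c)$-thin. Hence
\begin{equation}\label{rare}
\mu\big(U^{[L]}\big)\le\kappa t_1/2\qquad\text{for all }\mu\in\Of .
\end{equation}

\smallskip
{\bf Step 2. A tree of cylinders.} A \emph{cylinder} at time $n$ is a set $Q_n(y,2r)$. We start from $Q_0(y_0,2r)$ and pass from a cylinder $Q_n(y,2r)$ to its children in one of two ways.

\emph{Forced step, of length $T$.} Choose $z\in Q_n(y,r)$ with $f^nz\in\Sigma$. The only child is $Q_{n+T}(z,2r)$. By \eqref{dn}, it is contained in its parent and its image under $f^n$ lies in $K$.

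\emph{Free step, of length $N$, for $n\ge N$.} Take a maximal set of points $z\in Q_n(y,r)$ at mutual $d_{n+N}$-distance greater than $5r$. The \emph{candidates} $Q_{n+N}(z,2r)$ lie in the parent, and are at mutual $d_{n+N}$-distance greater than $r$. Discard every candidate containing a point $x$ with $f^jx\in U$ for some $j\in[n-N,n)$. The remaining candidates are the children.

At most $qN$ candidates are discarded. Indeed, fix $j$ and $l$. The parent lies in $Q_j(y,2Cr)$, whose image under $f^j$ is flat. By \eqref{small} and Lemma \ref{geo}d), the set of its points $x$ with $f^jx\in U_l$ has $d_j$-diameter at most $2C^3\rho$. By \eqref{dn} and \eqref{T} this set has $d_{n+N}$-diameter at most $r$, so it meets at most one candidate.

Give the candidate with centre $z$ the weight $w(z)=e^{-\psi_N(f^nz)}\le C^k\lambda^{-kN}$. By maximality, the sets $Q_{n+N}(z,5r)$ cover $Q_n(y,r)$. Points of $Q_{n+N}(z,5r)$ stay within $5Cr$ of the orbit of $z$ up to time $n+N$. So Lemma \ref{geo}c),d) gives
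\[
C^{-1}r^k\le\vol\big(f^nQ_n(y,r)\big)\le C^2(5r)^ke^{tN}\sum_{\text{candidates}}w(z).
\]
With \eqref{N} we obtain
\begin{equation}\label{weights}
\sum_{\text{children}}w(z)\ge e^{-2tN}.
\end{equation}
In particular there are children. If $D$ lies in an unstable leaf, then $f^{n+N}Q_n(y,r)=f^NW^u(f^ny,r)$. This set is covered by the balls $f^{n+N}Q_{n+N}(z,5r)$, each of volume at most $C(5r)^k$. In that case \eqref{N} also gives
\begin{equation}\label{count}
\#\{\text{children}\}\ge e^{(v(f)-2t)N}.
\end{equation}

A \emph{round of type $a\in\{1,2\}$} is one forced step followed by as many free steps as bring its total length to $T/t_a$. We perform consecutive groups of $1!,2!,3!,\dots$ rounds. The type is constant within a group and alternates from group to group. Let $n_i$ be the time reached after $i$ steps; cylinders at that time have \emph{level} $i$. Forced steps occupy at most $tn_i+T$ of the time $n_i$. Let $X$ be the compact set of points that lie in a cylinder of every level.

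\smallskip
{\bf Step 3. $X\subset I_f\cap\Gamma_f$.} Let $x\in X$. If a round starts at time $n$, then $f^nx\in K$. So the orbit spends at least $L\ge\kappa T$ moments of each round in the compact set $K^{[L]}\subset U^{[L]}$. Every $\mu\in p\omega(x)$ therefore has $\mu(U^{[L]})\ge\kappa t_1$, and $x\in\Gamma_f$ by \eqref{rare}. Along the ends of the groups of type $2$ we get a measure $\mu_2\in p\omega(x)$ with $\mu_2(K^{[L]})\ge\kappa t_2$.

By the discarding rule, $f^jx\in U$ is possible only for $j\in[n-N,n+T)$, where $n$ is the start of a round. So for $j\ge L$, the relation $f^jx\in U^{[L]}$ is possible only for $j\in[n-N,n+T+L)$. This interval has length at most $3T$, and $U^{[L]}$ is open. Along the ends of the groups of type $1$ we thus get $\mu_1\in p\omega(x)$ with $\mu_1(U^{[L]})\le3t_1$. By \eqref{t12}, $\mu_1\ne\mu_2$, so $x\in I_f$.

\smallskip
{\bf Step 4. Dimension.} Define a probability $m$ on $X$ by dividing the mass of each cylinder among its children, in proportion to their weights at free steps. Let $Q$ be a cylinder of level $i$, and let $x$ be any point of $Q$. By \eqref{weights} and the choice of $r$, a free step starting at time $n<n_i$ contributes to $m(Q)$ a factor at most $e^{3tN-\psi_N(f^nx)}$. A forced step contributes the factor $1\le e^{T\|\psi\|-\psi_T(f^nx)}$. With $\gamma=(3+\|\psi\|)t$, this yields
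\[
m(Q)\le e^{T\|\psi\|+\gamma n_i}\,\min_Qe^{-\psi_{n_i}}.
\]
Lemma \ref{geo}c),d) gives $\vol Q\ge C^{-2}(2r)^k\min_Qe^{-\psi_{n_i}}$. Hence $m(Q)\le\mathrm{const}\cdot e^{\gamma n_i}\vol Q$.

The cylinders of level $i$ are disjoint and have $d_0$-diameter at most $4Cr\lambda^{-n_i}\le\lambda^{-n_i}$. Given a small $s>0$, take the first $i$ with $\lambda^{-n_i}\le s$, so that $\lambda^{n_i}\le\lambda^T/s$. For $x\in X$, the cylinders of level $i$ that meet $Q_0(x,s)$ lie in $Q_0(x,2s)$. Therefore
\[
m\big(Q_0(x,s)\big)\le\mathrm{const}\cdot s^{\,k-\gamma/\log\lambda}.
\]
The metrics $d_0$ and $d$ are equivalent on $D$, and the mass distribution principle gives the bound on $\dim_HX$.

\smallskip
{\bf Step 5. Entropy.} Suppose that $D$ lies in an unstable leaf. Define a probability $m'$ on $X$ by dividing mass equally among children. By \eqref{count}, a cylinder of level $i$ has mass at most $\exp\big(-(v(f)-2t)((1-t)n_i-T)\big)$.

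Let $x,x'\in X$ lie in different cylinders of level $i$. They part at a free step, from time $n$ to time $n+N\le n_i$, so $d_n(x,x')\le4r$ and $d_{n+N}(x,x')>r$. At the first $j\ge n$ with $d_j(x,x')>r$ we have $d_j(x,x')\le4br$. Lemma \ref{geo}d) then gives $d(f^jx,f^jx')>r/C$.

Consequently, if $n_i<\ell\le n_{i+1}$, the intersection of $X$ with a ball $B_\ell(z,r/(2C))$ lies in a single cylinder of level $i$. Since $n_i\ge\ell-T$, its mass is at most $\mathrm{const}\cdot e^{-(1-t)(v(f)-2t)\ell}$. Now apply (E3). \qed

\section{End of proofs}\label{s4}

\subsection{End of the proofs of Theorem \ref{A} and Theorem 1}

We prove a more general statement, in which only a subsystem has the product property.

\begin{Thm}\label{general}
Let $f$ be a $C^1$ diffeomorphism with a dominated splitting $TM=E\oplus F$. Let $\Lambda$ be a compact invariant set with the approximate product property, and let $\varphi$ be a continuous function whose integral is not constant on $\Pf(\Lambda)$. Let $\mu\in\Pf(\Lambda)$ be an ergodic measure that either is not physical-like or has non-negative exponents along $F$. Then
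\[
\ent(f,\Lambda\cap\Gamma_f\cap I_f^\varphi)\ge h_\mu(f),\qquad \ent\big(f,(\Lambda\cap\Gamma_f)\setminus I_f\big)\ge h_\mu(f).
\]
\end{Thm}

{\bf Proof.} We may assume that $h_\mu(f)>0$. If $\mu\notin\Of$, apply Lemma \ref{glue}. Otherwise, for every $t\in(0,1)$, Lemma \ref{perturb} gives a measure $(1-t)\mu+t\nu\notin\Of$ on $\Lambda$. Its entropy is at least $(1-t)h_\mu(f)$. Apply Lemma \ref{glue} to it and let $t\to0$. \qed

\medskip
{\bf Proof of Theorem \ref{A}.} We may assume that $\ent(f)>0$. Every ergodic measure of positive entropy satisfies the alternative in Theorem \ref{general}. By Lemma \ref{perturb}, some invariant measure then lies outside $\Of$. As $\Of\ne\emptyset$, there are two different invariant measures, and hence a function $\varphi$ with non-constant integral. Apply Theorem \ref{general} with $\Lambda=M$, and use the variational principle. \qed

\medskip
{\bf Proof of Theorem 1.} Again we may assume that $\ent(f)>0$. In both cases $\ent(f)$ is the supremum of the entropies of the hyperbolic basic sets. For Anosov diffeomorphisms this follows from the spectral decomposition. On a surface, Ruelle's inequality for $f$ and $f^{-1}$ shows that an ergodic measure $\mu$ of positive entropy is hyperbolic, with Oseledets splitting $E\oplus F$. By \cite[Theorem 1]{Ge}, a hyperbolic ergodic measure of positive entropy whose stable and unstable Oseledets bundles form a dominated splitting is approximated in entropy by basic sets.

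A basic set of positive entropy has the approximate product property and contains two periodic orbits. Its ergodic measures of positive entropy have positive exponents along $F$, where $F=E^u$ in the Anosov case. Theorem \ref{general} applies to each such set. \qed

\subsection{End of the proof of Theorem \ref{B}}

{\bf a) and c).} The set $I_f\cap\Gamma_f$ is invariant, and $f$ preserves Hausdorff dimension and the entropy of subsets. So we may replace $D$ by $f^nD$. For large $n$ this is an $F$-disk with a point at distance at least $C+1$ from its boundary. Apply Lemma \ref{cantor} and let $t\to0$.

\smallskip
{\bf b).} Choose a coordinate box $B^k\times B^{\dim M-k}$ in $O$ whose slices $D_w=B^k\times\{w\}$ are transverse to $E$. Let $Z=I_f\cap\Gamma_f\cap O$ and $0<s<k$. By a), $\mathcal H^s(Z\cap D_w)=\infty$ for every $w$. Eilenberg's inequality \cite[2.10.25]{Fe}, which holds for arbitrary sets, gives
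\[
\int^*\mathcal H^s(Z\cap D_w)\,dw\le\mathrm{const}\cdot\mathcal H^{s+\dim M-k}(Z).
\]
Hence $\dim_HZ\ge s+\dim M-k$. Let $s\to k$. \qed

\subsection{End of the proof of Theorem \ref{C}}

Let $A$ be a hyperbolic automorphism of $\mathbb T^2$ with an invariant set on which it is conjugate to the full $2$-shift. A suitable power of any hyperbolic automorphism will do. Put $h=\ent(A)$. By \cite{HK}, this set contains a compact invariant uniquely ergodic set $X$ of entropy $h_X>0$. Let $\phi^t$ be the suspension flow of $A$ with roof $1$, on the $3$-manifold $Y$. We regard $X$ as a subset of one fibre, on which $\phi^1=A$.

Choose a smooth function $\zeta:Y\to[0,1]$ with zero set $X$. Choose $\tau_0\in(0,1)$ with $\tau_0h<h_X$, and a smooth function $\tau:\mathbb R/\mathbb Z\to[\tau_0,1]$ with $\tau(0)=1$ and $\tau(1/2)=\tau_0$. On $M=Y\times\mathbb R/\mathbb Z$ define
\[
f_\gamma(y,s)=\Big(\phi^{\tau(s)}(y),\ s+\gamma\cos^2(\pi s)\big(\zeta(y)+\sin^2(\pi s)\big)\Big).
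\]
The derivative of $f_0$ preserves the strong stable and strong unstable bundles of the flow. It acts unipotently on the plane spanned by the flow direction and $\partial_s$. So $f_0$ has a dominated splitting $E\oplus F$ with $F$ one-dimensional and uniformly expanded. The same holds for $f=f_\gamma$ if $\gamma\in(0,1/(2\pi))$ is small.

The sets $M_0=X\times\{0\}$ and $M_1=Y\times\{1/2\}$ are invariant. Along any orbit $(y_n,s_n)$ outside $M_1$, the coordinate $s_n\in(-1/2,1/2)$ is non-decreasing, so its increments tend to zero. Either $s_n\to1/2$, or $\zeta(y_n)+\sin^2(\pi s_n)\to0$. Thus every forward orbit tends to $M_1$ or to $M_0$, and every ergodic measure is carried by one of them.

The term multiplied by $\gamma$ is non-negative and vanishes on $M_0\cup M_1$, so its derivative vanishes there too. Hence $Df=Df_0$ on these sets. The exponents are $-h,0,0,h$ on $M_0$ and $-\tau_0h,0,0,\tau_0h$ on $M_1$, the last one being along $F$. This proves (i) and (ii), and \eqref{vmin} gives $v(f)\ge\tau_0h$. Property (iii) holds for every $C^\infty$ map \cite{Bu}. A closed orbit of the flow in $M_1$ carries an invariant measure with zero entropy and a positive exponent, which gives (v).

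An orbit that tends to $M_0$ is regular, by unique ergodicity. So all limit measures of an irregular point are carried by $M_1$. By Ruelle's inequality they have entropy at most $\tau_0h$. Theorem \ref{B} and (E2) now give
\[
\tau_0h\le v(f)\le\ent(f,I_f\cap\Gamma_f)\le\ent(f,I_f)\le\tau_0h<h_X\le\ent(f).
\]
This proves Theorem \ref{C}. \qed

\begin{thebibliography}{BNRR}

\bibitem[BS]{BS} L. Barreira, J. Schmeling, Sets of ``non-typical'' points have full topological entropy and full Hausdorff dimension, Israel J. Math. 116 (2000).

\bibitem[BNRR]{BNRR} P. G. Barrientos, Y. Nakano, A. Raibekas, M. Rold\'an, Topological entropy and Hausdorff dimension of irregular sets for non-hyperbolic dynamical systems, arXiv:2103.11262.

\bibitem[Bo]{Bo} R. Bowen, Topological entropy for noncompact sets, Trans. Amer. Math. Soc. 184 (1973).

\bibitem[Bu]{Bu} J. Buzzi, Intrinsic ergodicity of smooth interval maps, Israel J. Math. 100 (1997).

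\bibitem[CCE]{CCE} E. Catsigeras, M. Cerminara, H. Enrich, The Pesin entropy formula for $C^1$ diffeomorphisms with dominated splitting, Ergodic Theory Dynam. Systems 35 (2015).

\bibitem[CE]{CE} E. Catsigeras, H. Enrich, SRB-like measures for $C^0$ dynamics, Bull. Pol. Acad. Sci. Math. 59 (2011).

\bibitem[CTV]{CTV} E. Catsigeras, X. Tian, E. Vargas, Topological entropy on points without physical-like behaviour, Math. Z. 293 (2019). Numbering refers to arXiv:1512.01982.

\bibitem[CYZ]{CYZ} S. Crovisier, D. Yang, J. Zhang, Empirical measures of partially hyperbolic attractors, Comm. Math. Phys. 375 (2020).

\bibitem[Fe]{Fe} H. Federer, Geometric Measure Theory, Springer, 1969.

\bibitem[Ge]{Ge} K. Gelfert, Horseshoes for diffeomorphisms preserving hyperbolic measures, Math. Z. 283 (2016).

\bibitem[GPS]{GPS} K. Gelfert, M. J. Pacifico, D. Sanhueza, Entropy of irregular points for some dynamical systems, arXiv:2112.00175.

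\bibitem[Go]{Go} N. Gourmelon, Adapted metrics for dominated splittings, Ergodic Theory Dynam. Systems 27 (2007).

\bibitem[HK]{HK} F. Hahn, Y. Katznelson, On the entropy of uniquely ergodic transformations, Trans. Amer. Math. Soc. 126 (1967).

\bibitem[HYY]{HYY} Y. Hua, F. Yang, J. Yang, A new criterion of physical measures for partially hyperbolic diffeomorphisms, Trans. Amer. Math. Soc. 373 (2020).

\bibitem[HLXY]{HLXY} W. Huang, J. Li, L. Xu, X. Ye, The existence of semi-horseshoes for $C^1$ partially hyperbolic diffeomorphisms, Adv. Math. 381 (2021).

\bibitem[LT]{LT} W. Lin, X. Tian, Realizing prescribed entropy functions by smooth diffeomorphisms of closed manifolds of dimension at least three, arXiv:2608.15825.

\bibitem[Pe]{Pe} Ya. Pesin, Dimension Theory in Dynamical Systems, University of Chicago Press, 1997.

\bibitem[PS1]{PS1} C.-E. Pfister, W. G. Sullivan, Large deviations estimates for dynamical systems without the specification property. Application to the $\beta$-shifts, Nonlinearity 18 (2005).

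\bibitem[PS2]{PS2} C.-E. Pfister, W. G. Sullivan, On the topological entropy of saturated sets, Ergodic Theory Dynam. Systems 27 (2007).

\bibitem[Ru]{Ru} D. Ruelle, An inequality for the entropy of differentiable maps, Bol. Soc. Brasil. Mat. 9 (1978).

\bibitem[Wu]{Wu} W. Wu, Modified Schmidt games and non-dense forward orbits of partially hyperbolic systems, Discrete Contin. Dyn. Syst. 36 (2016).

\bibitem[Za]{Za} Y. Zang, Unstable entropy and volume growth for partially hyperbolic diffeomorphisms, arXiv:2611.13682.

\end{thebibliography}

\end{document}
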